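\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathbf M}
\newcommand{\MA}{\mathfrak M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Two Primes and Three or Four Fibonacci--Lucas Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that every sufficiently large integer is a sum of two primes and four
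Fibonacci or Lucas numbers, in each of the five possible compositions. Three
Fibonacci numbers suffice if the integer is odd, and three Lucas numbers suffice
if it is not divisible by three.
\end{abstract}
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 11P32; Secondary 11B39, 11N36.\par
\noindent\textbf{Keywords.} Linnik--Goldbach problem, Fibonacci numbers, Lucas numbers, Selberg sieve, large deviations.

\section{Introduction}
Write $F_n$ and $L_n$ for the Fibonacci and Lucas numbers, the solutions of
$U_{n+2}=U_{n+1}+U_n$ with $(F_0,F_1)=(0,1)$ and $(L_0,L_1)=(2,1)$. In our
representations all indices are positive, and summands may coincide.

Linnik showed that two primes and boundedly many powers of two represent every
large even integer. Heath-Brown and Puchta~\cite{HBP} and Pintz and
Ruzsa~\cite{PR} developed the large-deviation method for this problem, and Li and
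Liu~\cite{LL6} recently obtained six powers. Sun~\cite{Sun} proved the analogous
statements with six Fibonacci numbers, with seven Lucas numbers, and with three
of each. The closest earlier result is the following.

\begin{theorem}[Shen--Xu {\cite[Theorem 1.2]{SX}}]
Let $1\le u\le4$. Every sufficiently large integer is a sum of two primes, $u$
Fibonacci numbers and $5-u$ Lucas numbers.
\end{theorem}

Shen and Xu leave open five Fibonacci numbers, five Lucas numbers, and a total of
four terms. We settle all these cases, and reach three terms under a congruence
condition.

\begin{theorem}\label{thm:main}
Let $N$ be a sufficiently large integer.
\begin{enumerate}
\item[\rm(i)] For every $u\in\{0,1,2,3,4\}$, $N$ is a sum of two primes, $u$
Fibonacci numbers and $4-u$ Lucas numbers.
\item[\rm(ii)] If $N$ is odd, it is a sum of two primes and three Fibonacci numbers.
\item[\rm(iii)] If $3\nmid N$, it is a sum of two primes and three Lucas numbers.
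\end{enumerate}
\end{theorem}

Since $F_1=L_1=1$, part (i) gives every composition with four or more terms.

\begin{corollary}\label{cor:count}
The number of ordered representations is $\gg N(\log N)^2$ in {\rm(i)}, and
$\gg N\log N$ in {\rm(ii)} and {\rm(iii)}.
\end{corollary}

The earlier proofs bound the minor arcs by an upper-bound sieve for prime pairs.
We use instead Proposition~\ref{prop:bessel}, which limits the $L^2$ mass of the
prime sum on each level set of the recurrence sums. It rests on Montgomery's
uncertainty principle~\cite{Mont}: mass at $\alpha$ forces mass at the points
$\alpha+a/q$. We show that these translates are almost orthogonal over a long
range of $q$. For $q$ up to about $N^{1/4}$ we use a box-norm inequality in the
manner of Gowers~\cite{Gow} and Green--Tao~\cite{GT}. For larger $q$ we use a
joint large-deviation bound. We remove the singular series by fixing the primes
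in residue classes, as in~\cite{GT}, and choosing two recurrence terms that
cancel modulo every small prime.

The deep input is the fourth-moment theorem of Li and Liu~\cite{LL}. Its
hypothesis is supplied by OpenAI's zero-free half-plane~\cite{OAI}; both results
are stated in Lemma~\ref{lem:LL}. Our large-deviation bound combines Ginibre's
inequality~\cite{Gin} with the trigonometric majorant and matrix method
of~\cite{Sun,SX}. Its numerical part is a table of three rows that can be checked
by hand.

Section~\ref{sec:defs} states the estimates, Section~\ref{sec:mainpf} deduces the
theorem, and Section~\ref{sec:proofs} proves the analytic estimates. The
appendices treat the periods and the large deviations.

\section{Notation and the main estimates}\label{sec:defs}
Put $e(x)=e^{2\pi ix}$, $\T=\mathbb R/\Z$, $\phi=(1+\sqrt5)/2$ and
$x_+=\max(x,0)$. The functions $\mu,\varphi,\Lambda,\tau$ have their usual
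meanings, and $c_q$ is Ramanujan's sum. The mean of a periodic function on $\Z$
is denoted by $\M$.

We fix, in this order, a small $\varepsilon>0$, a large $B$ and a large integer
$t$, and then let $N\to\infty$. Implied constants may depend on $\varepsilon$ and
$B$. They depend on $t$ only when this is indicated or when a factor $N^{o(1)}$
is present. We write $o_t(1)$ for a quantity whose absolute value has an upper
limit in $N$ that tends to zero as $t\to\infty$. A quantity is \emph{negligible}
if it is $O_{t,A}((\log N)^{-A})$ for every $A$.

\subsection{Recurrence sums}
Let $\pi(p)$ be the period of the Fibonacci sequence modulo $p$, and put
\[
 T=t!,\qquad W=\prod_{\pi(p)\mid T}p .
\]
The product is finite, since its primes divide $F_T$. It includes every
$p\le t/3$; see Appendix~\ref{app:per}. Both sequences have period $T$ modulo
$W$. Let $J$ be the largest multiple of $T$ with $\phi^J\le N^{0.999}$. For a
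class $i$ modulo $T$ and $U=F$ or $L$, define
\[
 z_i^U(\alpha)=\frac TJ\sum_{\substack{1\le j\le J\\ j\equiv i\ (T)}}e(U_j\alpha).
\]
\emph{We use only even classes for $F$ and only odd classes for $L$.} In both
cases $U_{-i}=-U_i$. Let $s_U$ be the mean of $|z_i^U|^2$ over these $T/2$
classes. For $\vartheta\in\{0,2/3,1\}$ put
\[
 s=\vartheta s_F+(1-\vartheta)s_L,\qquad \Delta=s/1.06.
\]
Then $0\le s\le1$ and $s(\alpha)=\E e(X\alpha)$, where $X=U_j-U_{j'}$ is a
symmetric random multiple of $W$. Let $X_m$ be a sum of $m$ independent copies
of $X$.

\begin{lemma}\label{lem:LD}
Uniformly for $\delta\ge0$ and $\xi\in\T$,
\[
 \meas\{\Delta\ge\delta\}\ll_t N^{-\delta},\qquad
 \meas\{\alpha:\Delta(\alpha)+\Delta(\alpha+\xi)\ge\delta\}
 \ll_t N^{-\delta+\sqrt{s(\xi)}}.
\]
\end{lemma}

\subsection{A bounded sieve model}
Put $z=N^{1/B}$ and $B_j=2^jB$ for $j\ge0$. The $j$th \emph{block} consists of
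the primes $p\nmid W$ in $(N^{1/B_{j+1}},N^{1/B_j}]$. Let $\omega_j(n)$ count
those that divide $n$. A rescaled Chebyshev polynomial $q_j$ of degree
$\lceil B_j^{3/4}\rceil$ satisfies
\[
 q_j(0)=1,\qquad |q_j(x)|\le2\exp(-B_j^{1/4})\le1\quad(1\le x\le4B_j).
\]
This use of Chebyshev polynomials follows Linial--Nisan~\cite{LN}. Define
\[
 V=\prod_jq_j(\omega_j),\qquad
 \Psi^{(j)}=\frac{q_j(\omega_j)^2}{\M q_j(\omega_j)^2},\qquad
 \Psi=\prod_j\Psi^{(j)}=\frac{V^2}{\M V^2}.
\]
Let $\Psi_y$ be the product of the $\Psi^{(j)}$ over the blocks that meet $[1,y]$.

By Newton's interpolation formula, $V$ and $V^2$ are divisor sums
$\sum_{d\mid n}\lambda_d$ with $|\lambda_d|\le\tau(d)$. Their level, that is, the
bound for $d$, is $N^{O(B^{-1/4})}\le N^{\varepsilon/10}$. The same formula gives
$|q_j(\omega_j)|\le3^{\omega_j}$. Since $\omega_j$ has bounded exponential
moments, the event $\omega_j>4B_j$ contributes $O(e^{-B_j})$ to any fixed moment
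of $q_j(\omega_j)$. That event does not occur for $0<|n|\le N^2$. Hence, for such
$n$,
\begin{equation}\label{eq:V}
 \M V^2=\bigl(1+O(e^{-B^{1/4}})\bigr)\prod_{p\le z,\ p\nmid W}\Bigl(1-\frac1p\Bigr),
 \qquad \Psi_y(n)\ll\log2y,\qquad \Psi(n)\ll\log N,
\end{equation}
with absolute constants. Put $Y=\exp((\log N)^{1/10})$. For a block meeting $[1,Y]$,
\begin{equation}\label{eq:small}
 q_j(\omega_j)=\ind_{\omega_j=0}+O\bigl(\exp(-(\log N)^{1/5})\bigr),
\end{equation}
both pointwise for these $n$ and in every fixed moment over a period.

\subsection{The spectral measure of the primes}
Choose $w\in C_c^\infty((0,1))$ with $0\le w\le1$ and $w=1$ on
$[\varepsilon,1-\varepsilon]$, such that $w(e^x)$ is of Gevrey order two. Let
$(r,W)=1$. For functions on the class $r$ modulo $W$, extended by zero, write
\[
 \ip f{f'}=\frac WN\sum_{n\equiv r\ (W)}f(n)\overline{f'(n)},\qquad
 \widehat f(\alpha)=\sum_nf(n)e(n\alpha).
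\]
Norms have the same normalization. On this class define
\[
 \theta_r(n)=\frac{\varphi(W)}Ww(n/N)(\log n)\ind_{n\text{ prime}},\qquad
 g_r(n)=\theta_r(n)-w(n/N)\Psi(n),
\]
and put $\mathrm d\nu_r=(W/N)|\widehat g_r|^2\dd\alpha$. We often omit $r$; all
estimates are uniform in it. By~\eqref{eq:V}, $|g|\ll B\Psi$ with an absolute
constant. For a function $P$ on $[0,1]$, let $P(s)g$ have Fourier transform
$P(s(\alpha))\widehat g(\alpha)$. It is supported on the same class, because $s$
has period $1/W$.

\begin{lemma}\label{lem:main}
If $M=N+O(N^{0.999})$ and $M\equiv r+r'\pmod W$, with $(rr',W)=1$, then
\[
 \frac WN\sum_{n+n'=M}\theta_r(n)\theta_{r'}(n')
 \ge1-2\varepsilon-o_t(1)
 +\frac WN\int_\T\widehat g_r\,\widehat g_{r'}\,e(-M\alpha)\dd\alpha .
\]
\end{lemma}

\begin{lemma}\label{lem:ends}
{\rm(a)} For $0<\eta\le1$ we have
$\limsup_N\int_{s\le\eta}s^{3/2}\dd\nu\ll\sqrt\eta$, with an absolute constant.

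{\rm(b)} We have $\nu\{\Delta\ge1/2+3\varepsilon\}=o(1)$.
\end{lemma}

\begin{proposition}\label{prop:bessel}
Let $1/4\le a\le1/2$. Let $b\ge0$ be nondecreasing and $\frac12$-Lipschitz on
$[0,1]$, and constant on $[1/2,1]$. Suppose that, for $\delta,\delta'\in[0,1/2]$,
\begin{equation}\label{eq:b}
 b(\delta)\le\bigl(\tfrac12\delta+a-\tfrac12\bigr)_+,\qquad
 b(\delta)+b(\delta')\le\ell(\delta,\delta')
 :=\max\bigl(\tfrac14,\delta+\delta'-\tfrac12\bigr).
\end{equation}
Then $\int(b(\Delta)-5\varepsilon)_+\dd\nu\le a+o_t(1)$.
\end{proposition}

\section{Proof of the main results}\label{sec:mainpf}
\subsection{A cubic moment and a criterion}
Apply Proposition~\ref{prop:bessel} to
\[
 b_1(\delta)=\min\Bigl(\frac\delta2,\frac1{14}+\frac37\Bigl(\delta-\frac14\Bigr)_+\Bigr),
 \quad a_1=\frac12;\qquad
 b_2(\delta)=\Bigl(\frac\delta2-\frac1{16}\Bigr)_+,\quad a_2=\frac7{16},
\]
where $\delta\le1/2$. Since $(\delta-\frac14)_++(\delta'-\frac14)_+\le\ell$, the
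sums in~\eqref{eq:b} are at most $\frac17+\frac37\ell$ and $\frac18+\frac12\ell$.
Both are at most $\ell$.

We have $0.71b_1(\delta)+1.21b_2(\delta)>\delta^{3/2}$ on $(0,1/2]$. By convexity
it suffices to check $\delta=\frac18,\frac17,\frac14,\frac12$, where the left side
exceeds $0.0443$, $0.061$, $0.126$ and $0.3536$. Given $\eta>0$, for small
$\varepsilon$ the inequality persists on $[\eta,1/2+3\varepsilon]$ with
$(b_i-5\varepsilon)_+$ in place of $b_i$. Also
\[
 1.06^{3/2}\Bigl(\frac{0.71}2+\frac{7\cdot1.21}{16}\Bigr)<0.9652 .
\]
Choose $\eta$ small by Lemma~\ref{lem:ends}(a), then choose $\varepsilon,B,t$, and
use Lemma~\ref{lem:ends}(b). For all large $N$ and all $r$ we obtain
\begin{equation}\label{eq:cubic}
 \int_\T s^{3/2}\dd\nu_r\le0.966 .
\end{equation}

\begin{lemma}\label{lem:crit}
Let $R_1,R_2=O(N^{0.999})$ be random integers and $l$ a random label, with $R_1$
independent of $(l,R_2)$. Suppose that $W\mid R_1$, that $l$ determines $R_2$
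modulo $W$, and that for some fixed $r$ both $r$ and $N-r-R_2$ are always coprime
to $W$. Put $G=|\E e(R_1\alpha)|$ and $H=\E_l|\E(e(R_2\alpha)\mid l)|^2$. If
\begin{equation}\label{eq:crit}
 G^2H\le1.03^2s^3\quad\text{on }\T,
\end{equation}
then the expected number of prime solutions of $p_1+p_2=N-R_1-R_2$ is
$\gg_tN/(\log N)^2$.
\end{lemma}
\begin{proof}
Average Lemma~\ref{lem:main}, with $r'=r(l)\equiv N-r-R_2$. By Cauchy's
inequality, first in $l$ and then in $\alpha$, the integrals contribute at most
\[
 \frac WN\int G\sqrt H\,|\widehat g_r|
 \bigl(\E_l|\widehat g_{r(l)}|^2\bigr)^{1/2}\dd\alpha
 \le1.03\cdot0.966<0.995 .
\]
The main term exceeds $0.999$ for our choice of parameters.
\end{proof}

In each application, $R_1=U_j+U_{j'}$, where we choose a class $i$ and then
independent uniform indices $j\equiv i$, $j'\equiv-i\pmod T$ in $[1,J]$. Thus
$W\mid R_1$ and $G\le\E_i|z_iz_{-i}|$.

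A suitable $r$ exists modulo $p$ if $R_2$ omits a class other than $N$. This holds
at $p=2$ if $R_2\equiv N\pmod2$, and at any $p$ where two classes are omitted.
The identity $L_n^2-5F_n^2=4(-1)^n$ places $(\pm F_n,\pm L_n)$ on a nonsingular
conic when the parity of $n$ is fixed. Modulo $p\ge7$ this conic has at most
$p+1$ points, so each coordinate takes at most $(p+3)/2\le p-2$ values. Only the
primes $2,3,5$ will therefore need attention.

\subsection{Three recurrence terms}
Here $R_2=U_j$, with $j$ uniform in a random class $l$, so that $H=\E_l|z_l|^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(iii)}]
Take $s=s_L$. For odd $l$, the number $L_l$ is nonzero modulo $3$ and is $\pm1$
modulo $5$. Since $3\nmid N$, these primes impose no restriction. Let $s_0,s_1$
be the means of $|z_i|^2$ over $3\mid i$ and $3\nmid i$. These are the classes
with even and odd values, respectively, and $3s=s_0+2s_1$.

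For even $N$, choose $i$ uniformly with $3\nmid i$ and $l$ uniformly with
$3\mid l$. Then $G\le s_1$ and $H=s_0$. For odd $N$, give each kind of $i$
probability $1/2$ and choose $l$ with $3\nmid l$. Then $G\le(s_0+s_1)/2$ and
$H=s_1$. In both cases $2G+H\le3s$, whence $G^2H\le s^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(ii)}]
Take $s=s_F$. For $i\equiv0,2,4,6\pmod8$ we have $F_i\equiv0,1,0,-1\pmod3$. Also
$F_i\equiv i3^{i-1}\pmod5$. Thus, for a uniform even class $i$, the residues of
$F_i$ modulo $2,3,5$ are independent, and the last is uniform. For $p=3,5$ choose
$e_p=\pm1$ with $e_p\not\equiv N\pmod p$. Let
\[
 S=\{l:\ F_l\text{ odd},\ F_l\not\equiv e_3\ (3),\ F_l\not\equiv e_5\ (5)\}.
\]
A suitable $r$ exists if $l$ is confined to $S$. The set $S$ has density
$\frac23\cdot\frac34\cdot\frac45=\frac25$, and $S_1=S\cap(-S)$ has density
$\frac23\cdot\frac12\cdot\frac35=\frac15$. Put $S_2=S\setminus S_1$ and
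$S_3=-S_2$, and let $S_4=-S_4$ contain the remaining classes. If $s_k$ is the
mean of $|z_i|^2$ on $S_k$, then $5s=s_1+s_2+s_3+2s_4$.

Choose $i$ uniformly from $S_4$ or $S_2$, with probabilities $4/7$ and $3/7$.
Choose $l$ uniformly from $S_1$ or $S_2$, with probabilities $16/23$ and $7/23$.
Then
\[
 2G\le\tfrac87s_4+\tfrac67\sqrt{s_2s_3}\le\tfrac87s_4+\tfrac9{28}s_2+\tfrac47s_3,
 \qquad \tfrac{23}{28}H=\tfrac47s_1+\tfrac14s_2 .
\]
The sum is at most $\frac{20}7s$. By the arithmetic--geometric mean inequality,
$G^2H\le\frac{28}{23}(\frac{20}{21})^3s^3\le1.052s^3$, which gives~\eqref{eq:crit}.
\end{proof}

\subsection{Four recurrence terms}
\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)}]
For $u=4,3$, subtract a Fibonacci or Lucas number at most $N/2$ so as to leave an
odd integer, and apply (ii). For $u=1,0$, leave an integer not divisible by $3$,
and apply (iii).

For $u=2$ take $s=(2s_F+s_L)/3$, and let $R_1$ be a Fibonacci pair with $i$
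uniform. Then $G\le s_F$. Let $R_2$ be a sum of two Lucas numbers with independent
uniform indices in odd classes $l,l'$. The label is $(l,l')$, and
$H=\E|z_l^Lz_{l'}^L|^2$. For even $N$, take $l$ uniform and $l'=-l$. Then
$W\mid R_2$ and $H\le s_L$. For odd $N$, take $l\equiv3\pmod6$ uniformly and
$l'=\pm8-l$ with a random sign. Then
\[
 R_2\equiv L_l-L_{l\mp8}=\pm15F_{l\mp4}\pmod W .
\]
This is odd and divisible by $15$, and the conic argument applies for $p\ge7$.
The class $l'$ is uniform among those congruent to $\pm1$ modulo $6$. In the
notation of the proof of (iii), $H\le\min(s_0,s_1)\le s_L$. In both cases
$G^2H\le s_F^2s_L\le s^3$.
\end{proof}

\subsection{Counting representations}
\begin{proof}[Proof of Corollary~\ref{cor:count}]
When Lemma~\ref{lem:crit} is used with $k$ recurrence terms, each index tuple has
probability $O_t(J^{-k})$. This gives $\gg N(\log N)^{k-2}$ representations. In
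(i) with $u\ne2$, there are $\gg\log N$ choices for the subtracted term.
\end{proof}

\section{Proofs of the estimates}\label{sec:proofs}
\subsection{Rational points in the level sets}
Lemma~\ref{lem:LD} is proved in Appendix~\ref{app:LD}. It gives
\begin{equation}\label{eq:zero}
 \PP(X_m=0)=\int_\T s^m\dd\alpha\ll_t(2m/\log N)^m .
\end{equation}
Let $\mathcal F_Q\subset\T$ be the set of fractions with denominator at most $Q$.
We have $\sum_{a\bmod q}s(\beta+a/q)^m\le q\,\PP(q\mid X_m)$. Hence, for $m\le\log N$,
\begin{equation}\label{eq:farey}
 \sum_{\xi\in\mathcal F_Q}s(\beta+\xi)^m
 \ll_tQ^2\Bigl(\frac{2m}{\log N}\Bigr)^m+Q\max_{0<n\le N}\#\{q\le Q:q\mid n\}.
\end{equation}

\begin{lemma}\label{lem:farey}
Fix $\sigma,\eta>0$ and put $Q_0=\exp((\log\log N)^3)$. Uniformly in $\beta$, the
quantity $Q^{-2}\#\{\xi\in\mathcal F_Q:s(\beta+\xi)\ge\sigma\}$ is
\begin{enumerate}
\item[\rm(a)] negligible if $Q\ge Q_0$;
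\item[\rm(b)] $O_t(N^{-\gamma})$ if $Q\ge N^\eta$, where
$\gamma=\gamma(\sigma,\eta)>0$ and $\gamma(1/4,1/5)=1/25$;
\item[\rm(c)] at most $N^{-\sigma/1.06+o(1)}$ if $Q\ge\sqrt N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Rankin's method, the maximum in~\eqref{eq:farey} is
$\ll Q^{1-1/\log\log N}\log N$. Take $m=\lceil\log\log N\rceil$ for (a). The
maximum is also $N^{o(1)}$. For (b), take $m$ to be a small multiple of $\log N$,
namely $\lfloor(\log N)/20\rfloor$ in the stated case. For (c), the points are
$Q^{-2}$-separated, and $s$ varies by $o(1)$ on intervals of length $1/N$. Apply
Lemma~\ref{lem:LD}.
\end{proof}

\subsection{Correlations of the model}
Consider at most four shifts $h_a$, and let $D$ be the product of their
differences. The joint law of the events $p\mid n+h_a$ differs from the
independent law by $O(p^{-2}+\ind_{p\mid D}/p)$ in total variation. Replace these
laws one prime at a time, using $\Psi^{(j)}\ll9^{\omega_j}$. This gives
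\begin{equation}\label{eq:corr}
 \M\prod_a\Psi^{(j)}(n+h_a)
 =1+O\Bigl(\sum_{p\text{ in block }j}\Bigl(\frac1{p^2}+\frac{\ind_{p\mid D}}p\Bigr)\Bigr).
\end{equation}
Different blocks are independent.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Write $\psi_r=\theta_r-g_r$, so that
\[
 \theta_r*\theta_{r'}=\psi_r*\theta_{r'}+\theta_r*\psi_{r'}-\psi_r*\psi_{r'}+g_r*g_{r'}.
\]
Expand $\Psi$ as a divisor sum, and use the Bombieri--Vinogradov theorem in the
first two terms. After multiplication by $W/N$, each of the first three terms at
$M$ is asymptotic to $\int w(x)w(1-x)\dd x$ times a periodic mean. This mean is
either $\M\Psi(n)\Psi(M-n)$ or the mean of $\Psi(M-n)$ over reduced classes $n$.

The blocks above $Y$ contribute $1+o(1)$, by~\eqref{eq:corr} or by the same
replacement argument. By~\eqref{eq:small}, the other blocks give in each case
$1+o(1)$ times
\[
 \prod_{p\nmid W,\ p\mid M}\frac p{p-1}\prod_{p\nmid WM}\Bigl(1-\frac1{(p-1)^2}\Bigr)
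 \ge1-O(1/t).
\]
Finally, $\int w(x)w(1-x)\dd x\ge1-2\varepsilon$.
\end{proof}

Put $\mathfrak K(D)=\prod_{p\mid D,\,p\nmid W}(1+C/p)$, with $C$ a large absolute
constant, and
\[
 E(m,y)=(y+t)^{-1/8}+\ind_{y<T^8}\bigl(t^{-m/3}+e^{-t^{1/3}}\bigr).
\]
Let $m_0$ be a large absolute constant. Suppose that $D$ is a product of at most
six variables, each distributed as some $X_{m'}$ with $m_0\le m\le m'\le\log N$. Then
\begin{equation}\label{eq:rom}
 \E\,\ind_{D\ne0}\,\mathfrak K(D)\ll1,\qquad
 \E\,\ind_{D\ne0}\,\mathfrak K(D)\sum_{p\mid D,\ p\nmid W,\ p>y}\frac1p\ll E(m,y).
\end{equation}
Indeed, the prime factors of $D$ above $x\ge\log^2N$ have reciprocal sum
$O(x^{-1/2})$. For the others, expand the product and group the terms by their
largest prime. This leaves $\sum_{y<p\le\log^2N}(\log p)^{C+1}\PP(p\mid D)/p$,
over $p\nmid W$, and Lemma~\ref{lem:per}(a),(c) applies. For $D=X$ the same
argument bounds the first expectation by $O_t(1)$.

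\subsection{A four-point inequality and the small values}
Let $|P|$ be the sum of the absolute values of the coefficients of a polynomial.
For independent copies $Y_1,Y_2,Z_1,Z_2$ of $X_m$ and a real function $\Theta$, put
\[
 \square_m(\Theta)=\frac WN\sum_{\substack{|x|\le2N\\x\equiv r\ (W)}}
 \E\prod_{a,b=1}^2\Theta(x-Y_a-Z_b).
\]

\begin{lemma}\label{lem:box}
Let $P,P'$ be real polynomials of degree at most $\log N$, divisible by $s^{m+m_0}$. Then
\[
 |\ip{\Theta P(s)g}{P'(s)g}|\ll|P|\,|P'|\,\square_m(\Theta)^{1/4}.
\]
\end{lemma}
\begin{proof}
The bounds $|g|\ll\Psi$, \eqref{eq:corr} and~\eqref{eq:rom} give
$\|s^{m_0}g\|_4\ll1$; coincident shifts are covered by~\eqref{eq:V}
and~\eqref{eq:zero}. Thus $P(s)g=s^mh$ and $P'(s)g=s^mh'$, with $\|h\|_4\ll|P|$
and $\|h'\|_4\ll|P'|$. Substituting $x=n+Y_1+Z_1$ gives
\[
 \sum_n\Theta(n)\,\E\,h(n+Y_1)h'(n+Z_1)
 =\sum_x\E\,\Theta(x-Y_1-Z_1)\,h(x-Z_1)\,h'(x-Y_1).
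\]
For fixed $x$, two applications of Cauchy's inequality bound the summand by
\[
 \bigl(\E h(x-Z_1)^2\bigr)^{1/2}\bigl(\E h'(x-Y_1)^2\bigr)^{1/2}
 \Bigl(\E\prod_{a,b}\Theta(x-Y_a-Z_b)\Bigr)^{1/4}.
\]
Apply H\"older's inequality in $x$.
\end{proof}

Suppose that $\Psi$ has level at most $N^{1/10}$. In $\square_m(\Psi-\Psi_y)$ we
may then replace the average over $x$ by the periodic mean. Write
$\Psi-\Psi_y=\Psi_y(\Psi'-1)$, expand the four factors $\Psi'-1$, and
use~\eqref{eq:corr}. The constant terms cancel. By~\eqref{eq:rom}
and~\eqref{eq:zero}, for $m_0\le m\le(\log N)/4$,
\begin{equation}\label{eq:boxPsi}
 \square_m(\Psi-\Psi_y)\ll E(m,y)+N^{-1/2}+O_t\bigl((\log N)^4(4m/\log N)^{2m}\bigr).
\end{equation}
For fixed $y$, this remains true if $\Psi-\Psi_y$ is multiplied by a function
bounded by one that depends only on the residues modulo the primes occurring in
$\Psi_y$.

\begin{proof}[Proof of Lemma~\ref{lem:ends}\,{\rm(a)}]
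Fix $\eta_1>0$. Let $\mathrm{Bin}(k,s)$ denote a binomial variable. For a large
fixed $k$, the polynomial $\chi(s)=\PP(\mathrm{Bin}(k,s)\ge2m_0)$ is at least
$1/2$ on $[\eta_1,1]$ and is divisible by $s^{2m_0}$. Put $f=s\chi(s)g$ and
$I=\ip gf=\int s\chi(s)\dd\nu$.

Fix a large $y$. Let $\rho(n)=\E\Psi_y(n+X)$ and $v=\Psi_y/(1+\rho)$. For any $h$,
\[
 2|h(n)h(n')|\sqrt{v(n)v(n')}
 \le\frac{|h(n)|^2\Psi_y(n')}{1+\rho(n)}+\frac{|h(n')|^2\Psi_y(n)}{1+\rho(n')}.
\]
Taking $n'=n+X$ and summing shows that the operator $\sqrt v\,s\sqrt v$ has norm
at most one. So does $\sqrt v\,s^{1/2}$, and hence
$\ip{vf}f\le\int s\chi^2\dd\nu\le I$. By Lemma~\ref{lem:box}
and~\eqref{eq:boxPsi}, we have $\ip{\Psi f/(1+\rho)}f\le I+1$ if $y$ is large in
terms of $\chi$, $B$ and $t$. Next, \eqref{eq:small} and
Lemma~\ref{lem:per}(a),(b) give
\[
 \M(\Psi\rho)\le\E\prod_{\substack{p\mid X,\ p\nmid W\\p\le y^2}}\frac p{p-1}+o(1)
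 \ll1+\sum_{p\nmid W,\ p\le y^2}\frac{\PP(p\mid X)\log p}{p\log t}\ll1 .
\]
Cauchy's inequality now gives $\ip{\ind_{[1,N]}\Psi}{|f|}\ll\sqrt{I+1}$, with an
absolute constant.

The same argument, with the same $f$, applies to the model $\Psi^*$ formed with a
sufficiently large absolute value of $B$. Since $|g|\ll\Psi+\Psi^*$ with an
absolute constant, we get $I\ll1$. Thus $\int_{s\ge\eta_1}s\dd\nu\ll1$ with an
absolute constant. Also
\[
 \int s\dd\nu\ll\PP(X=0)\log N+\E\,\ind_{X\ne0}\,\mathfrak K(X)\ll_t1 .
\]
The upper limit in question is therefore $O(\sqrt\eta)+O_t(\sqrt{\eta_1})$. Let
$\eta_1\to0$.
\end{proof}

In particular, $\int s^2\dd\nu\ll1$ for large $N$.

\subsection{Polynomial cutoffs}
Fix $0<\delta\le1/2$ and put $\sigma=1.06\delta$. Let $\psi_\delta:[0,1]\to[0,1]$
be smooth, zero on $[0,\sigma+\varepsilon]$ and one on $[\sigma+2\varepsilon,1]$.
Let $P_k$ be its $k$th Chebyshev partial sum multiplied by
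$\PP(\mathrm{Bin}(k,s)\ge(\sigma+\varepsilon/2)k)$. Then $P_k$ has degree at most
$2k$ and is divisible by $s^{\lceil\varepsilon k/2\rceil}$. It is bounded on
$[0,1]$, so $|P_k|\le e^{O(k)}$. The inequalities of Markov and Hoeffding give
\begin{equation}\label{eq:P}
 |P_k(s)-\psi_\delta(s)|\ll_Ak^{-A}s\quad(0\le s\le1),\qquad
 |P_k(s)|\ll e^{-\varepsilon^2k/2}\quad(0\le s\le\sigma).
\end{equation}
Let $K$ be the largest power of two not exceeding $\kappa\log N$, where $\kappa>0$
is sufficiently small in terms of $\varepsilon$ and $B$. Put $f_\delta=P_K(s)g$.
Its distance from $\psi_\delta(s)g$ in $L^2$ is negligible.

\begin{lemma}\label{lem:diag}
We have $\ip{\Psi f_\delta}{f_\delta}\le\int\psi_\delta(s)\dd\nu+o_t(1)$.
\end{lemma}
\begin{proof}
Let $k_0$ be a large power of two, independent of $t$. Write
$f_\delta=P_{k_0}(s)g+\sum_kh_k$, where $h_k=(P_{2k}-P_k)(s)g$ and $k$ runs over
the powers of two in $[k_0,K)$. By~\eqref{eq:P}, $\|h_k\|_2\ll k^{-10}$. We claim
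that $\ip{\Psi h_k}{h_k}\ll k^{-2}$.

For $k\ge\sqrt{\log N}$ this follows from $\Psi\ll\log N$. For smaller $k$, put
$m=\lfloor\varepsilon k/4\rfloor$ and let $C'$ be a large constant. Take
$y=e^{8C'k}$ if $k\le t^{1/4}$, and $y=T^8e^{8C'k}$ otherwise. Then
$\log y\ll k^5$. For large $t$ and $N$, the right side of~\eqref{eq:boxPsi} is
$O(e^{-C'k})$. Lemma~\ref{lem:box} and~\eqref{eq:V} give
\[
 \ip{\Psi h_k}{h_k}\ll k^5\|h_k\|_2^2+e^{O(k)-C'k/4},
\]
which proves the claim.

For $h=P_{k_0}(s)g$, use $y=1$ and $m=m_0$. Since $\Psi_1=1$, we get
$\ip{\Psi h}h=\|h\|_2^2+o_t(1)$. Also $\|h\|_2^2\le\int\psi_\delta(s)\dd\nu+O(1/k_0)$.
The triangle inequality in $L^2(\Psi)$ completes the proof, as $k_0$ is arbitrary.
\end{proof}

\subsection{Linear sums and the large values}
Let $\MA(P)$ be the union of the arcs $|\alpha-a/q|\le P/(qN)$ with $q\le P$ and
$(a,q)=1$. Put $S_w(\alpha)=\sum_p(\log p)w(p/N)e(p\alpha)$ and
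$T_w(\beta)=\sum_nw(n/N)e(n\beta)$.

\begin{lemma}[OpenAI; Li--Liu]\label{lem:LL}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
Consequently, there are $\kappa_0\in(4/9,9/20)$ and $\gamma>0$ such that, with
$\MA=\MA(N^{\kappa_0})$,
\[
 \int_{\T\setminus\MA}|S_w|^4\dd\alpha\ll N^{5/2}(\log N)^{100},\qquad
 \int_{\MA}\Bigl|S_w(\alpha)-\frac{\mu(q)}{\varphi(q)}
 T_w\Bigl(\alpha-\frac aq\Bigr)\Bigr|^2\dd\alpha\ll N^{1-\gamma}.
\]
\end{lemma}
The first assertion is the theorem of~\cite{OAI}. The two bounds are Theorem~1
of~\cite{LL} and the mean-square estimate in the proof of Proposition~4.1 there.

\begin{lemma}\label{lem:linear}
Fix $0<\delta\le1/2$ and $C>0$. If
$|\widehat h|\le|\widehat g|\ind_{\Delta\ge\delta}$, then
\[
 \frac1N\sum_{d\le N^{(1+\delta)/2-\varepsilon}}\tau(d)^C
 \max_{x\le N}\Bigl|\sum_{0<n\le x,\ d\mid n}h(n)\Bigr|
\]
is negligible.
\end{lemma}
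\begin{proof}
Detect $d\mid n$ by additive characters. Up to a power of $\log N$, it suffices
to bound
\[
 \frac1{NQ}\int_{-1/2}^{1/2}\min(N,|\beta|^{-1})
 \sum_{Q/2<q\le Q}\tau(q)^C\sum_{(a,q)=1}|\widehat h(a/q+\beta)|\dd\beta
\]
for $Q\le N^{(1+\delta)/2-\varepsilon}$. The large sieve~\cite[Chapter 7]{IK} gives
\begin{equation}\label{eq:LS}
 \sum_{\xi\in\mathcal F_Q}|\widehat g(\xi+\beta)|^2\ll(N+Q^2)N\log^2N .
\end{equation}
Apply Cauchy's inequality over the points with $\Delta(\xi+\beta)\ge\delta$. For
$Q\ge\sqrt N$, Lemma~\ref{lem:farey}(c) gives the bound $QN^{-(1+\delta)/2+o(1)}$.
For $Q_0\le Q<\sqrt N$, Lemma~\ref{lem:farey}(a) gives a negligible bound; one
more use of Cauchy's inequality removes the divisor weight.

Let $Q<Q_0$. By the zero-free half-plane and~\eqref{eq:small}, the two terms of
$g$ have the same sums over intervals of progressions to moduli $q\le Q_0$, up to
$O_t(NQ_0^{-30})$. Hence $\widehat g(a/q+\beta)\ll_tNQ_0^{-10}$ for
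$|\beta|\le Q_0^{10}/N$. For larger $\beta$, the inequality of Cauchy and the
identity of Parseval give a negligible contribution.
\end{proof}

Put $\Lambda^\sharp=\sum_{q\le N^{1/400}}\mu(q)c_q/\varphi(q)$. On the class $r$, let
\[
 g^\sharp(n)=w(n/N)\Bigl(\frac{\varphi(W)}W\Lambda^\sharp(n)-\Psi(n)\Bigr),
 \qquad g^\flat=g-g^\sharp .
\]
Since $T_w$ decays rapidly, $\widehat{g^\sharp}=O(1)$ outside
$\MA_0=\MA(N^{1/200})+W^{-1}\Z$. We claim that, for some $\gamma=\gamma(\varepsilon)>0$,
\begin{equation}\label{eq:flat}
 \int_{s\ge1/4,\ |\widehat{g^\flat}|>N^{3/4+\varepsilon}}
 |\widehat{g^\flat}|^2\dd\alpha\ll_tN^{1-\gamma}.
\end{equation}
Indeed, $\widehat{g^\flat}$ is a bounded combination of translates, by multiples
of $1/W$, of $S_w(\alpha)-\sum_nw(n/N)\Lambda^\sharp(n)e(n\alpha)$. It suffices to
treat this function. Outside $\MA$ it equals $S_w+O(1)$, and the fourth moment
applies. On $\MA$, the mean-square bound leaves only the terms
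$\mu(q)T_w(\beta)/\varphi(q)$ with $q>N^{1/400}$. Their square integral over
$s\ge1/4$ saves a power of $N$, by Lemma~\ref{lem:farey}(b).

\begin{proof}[Proof of Lemma~\ref{lem:ends}\,{\rm(b)}]
Let $\widehat h=\widehat g\,\ind_{\Delta\ge1/2+3\varepsilon}$. The measure in
question is $\ip{g^\sharp}h+\ip{g^\flat}h$. The first term is negligible by
Lemma~\ref{lem:linear} and partial summation. By~\eqref{eq:flat} and
Lemma~\ref{lem:LD}, the integral of $|\widehat{g^\flat}|^2$ over the support of
$\widehat h$ is $O_t(N^{1-\gamma}+N^{1-\varepsilon})$. So the second term is also
negligible.
\end{proof}

\subsection{Orthogonality of the rational translates}
Call $q$ \emph{rough} if it is squarefree and all its prime factors exceed $z$.

\begin{proposition}\label{prop:orth}
Fix $\delta,\delta'\in(0,1/2]$. Let $\Theta=\Psi\sum_q\lambda_qc_q$, where $q$
runs over the rough integers in $(1,N^{\ell(\delta,\delta')-3\varepsilon}]$ and
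the real coefficients satisfy $\lambda_q\ll1/q$. Then
$\ip{\Theta f_\delta}{f_{\delta'}}=o(1)$.
\end{proposition}
\begin{proof}
Write $f=f_\delta$ and $f'=f_{\delta'}$. We split the sum at $N^{1/4-\varepsilon}$
and treat the two parts separately.

\emph{Small denominators.} Take $m=\lfloor\varepsilon K/4\rfloor$. The function
$\Theta$ is a divisor sum of level $N^{1/4-0.9\varepsilon}$. In
$\square_m(\Theta)$ we can therefore pass to the periodic mean, with error
$O(N^{-3\varepsilon})$. That mean factors, and the four copies of $\Psi$
contribute $(\log N)^{O(1)}$.

A product of $j$ shifts of $c_p$ has mean zero if $j=1$. Its mean is $O(1)$ if
the shifts are distinct modulo $p$, and is always $O(p^{j-1})$. If $D$ is the
product of the differences of the four shifts, the rough factor is thus
\[
 \ll\prod_{z<p\le N}\Bigl(1+\frac C{p^2}+\frac{C\ind_{p\mid D}}p\Bigr)-1
 \ll\frac1z+\ind_{D=0}.
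\]
By~\eqref{eq:zero},
$\square_m(\Theta)\le N^{o(1)}(N^{-3\varepsilon}+z^{-1}+\kappa^{2m})$. For small
$\kappa$ this outweighs the factor $e^{O(K)}$ in Lemma~\ref{lem:box}.

\emph{Large denominators.} These occur only if $\delta+\delta'>3/4$, so that
$\delta,\delta'>1/4$. Write $\Theta(n)=\sum_\xi\Theta_\xi e(n\xi)$. Then
$|\Theta_{a/q}|\le N^{o(1)}/q$, and the reduced denominators satisfy
\[
 N^{1/5}<q\le Q:=N^{\delta+\delta'-1/2-2.9\varepsilon}\le N^{(\delta+\delta')/2}\le\sqrt N.
\]
Let $k=\lfloor\kappa'K\rfloor$, where $\kappa'$ is small in terms of $\varepsilon$
and is chosen before $\kappa$. Put $m=\lceil\varepsilon^2k/8\rceil$ and
$\chi(s)=\PP(\mathrm{Bin}(k,s)\ge m)$. Split $\Theta=\Theta'+\Theta''$, where
$\Theta'_\xi=\chi(s(\xi))\Theta_\xi$.

Since $\chi(s)\le2^ks^m$, the large sieve and~\eqref{eq:farey} give
\[
 \frac1N\sum_{|n|\le2N}|\Theta'(n)|^2\le N^{o(1)}4^k\bigl(\kappa^{2m}+N^{-1/5}\bigr).
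\]
Also $|f|,|f'|\le e^{O(K)}$. Hence $\ip{\Theta'f}{f'}=o(1)$ for small $\kappa$.

The function $\Theta''$ is a combination of shifts of $\Theta$ by multiples of
$W$, with total weight $e^{O(k)}$. By the divisor bound,
$|\Theta''(n)|\le e^{O(k)}N^{o(1)}$ for $n\equiv r\pmod W$ and $|n|\le N^{10}$.
It is at most $N$ everywhere. Define $f_*$ by restricting $\widehat f$ to the
$1/W$-periodic set
\[
 \{\Delta\ge\delta\}\cap\bigl(\MA_0\cup\{|\widehat{g^\flat}|\le N^{3/4+\varepsilon}\}\bigr),
\]
and define $f'_*$ similarly. This set is a union of $O_t(N)$ intervals. The
transform therefore has variation $O(N^3)$, and $f_*(n)\ll N^3/|n|$. We may thus
ignore $|n|>N^{10}$. By~\eqref{eq:P} and~\eqref{eq:flat},
\[
 \|f-f_*\|_2+\|f'-f'_*\|_2\le N^{o(1)}\bigl(e^{-\varepsilon^2K/2}+N^{-\gamma/2}\bigr).
\]
This outweighs $e^{O(k)}$ for small $\kappa'$. It remains to bound
\begin{equation}\label{eq:schur}
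 |\ip{\Theta''f_*}{f'_*}|\le\frac WN\sum_\xi\bigl(1-\chi(s(\xi))\bigr)|\Theta_\xi|
 \int|\widehat{f_*}(\alpha)\widehat{f'_*}(\alpha+\xi)|\dd\alpha .
\end{equation}

If $s(\xi)>\varepsilon^2/4$, then $1-\chi(s(\xi))$ saves a fixed power of $N$, by
Hoeffding's inequality. Without this factor the whole sum is $N^{o(1)}$. To see
this, let $h,h'$ have transforms $|\widehat{f_*}|,|\widehat{f'_*}|$. They have the
same decay as $f_*$, and
\[
 \sum_{q\le Q}\frac1q\sum_{a\bmod q}\int\widehat h(\alpha)\widehat{h'}(\alpha+a/q)\dd\alpha
 =\sum_{q\le Q}\sum_{q\mid n}h(n)\overline{h'(n)}
 \le Q\,h(0)h'(0)+N^{1+o(1)}.
\]
Cauchy's inequality and Lemma~\ref{lem:LD} give
$h(0)h'(0)\le N^{1-(\delta+\delta')/2+o(1)}$, as required.

Now let $s(\xi)\le\varepsilon^2/4$. Where neither $\alpha$ nor $\alpha+\xi$ lies
in $\MA_0$, both transforms are $O(N^{3/4+\varepsilon})$. The second bound of
Lemma~\ref{lem:LD} gives a contribution to~\eqref{eq:schur} of at most
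\[
 N^{-1+o(1)}\,Q\,N^{3/2+2\varepsilon}N^{-\delta-\delta'+\varepsilon/2}
 =N^{-0.4\varepsilon+o(1)} .
\]
For $\alpha\in\MA_0$, use $\int_{\MA_0}|\widehat{f_*}|\le N^{1/200+o(1)}$. By
Lemma~\ref{lem:farey}(b) and~\eqref{eq:LS}, applied dyadically,
\[
 \sup_\alpha\sum_\xi|\Theta_\xi\widehat{f'_*}(\alpha+\xi)|\le N^{1-1/50+o(1)}.
\]
This contribution is also $o(1)$. The case $\alpha+\xi\in\MA_0$ is symmetric.
\end{proof}

\subsection{The mass on the level sets}
\begin{proof}[Proof of Proposition~\ref{prop:bessel}]
Let $\delta_1<\delta_2<\cdots$ be the multiples of $\varepsilon$ in $(0,1/2]$ for
which $\beta_i=b(\delta_i)-3\varepsilon$ is positive. Let $\mathcal Q_i$ contain
the rough integers $q\le N^{\beta_i}$ that lie in no earlier set; in particular,
$1\in\mathcal Q_1$. Put
\[
 H_i=\sum_{q\in\mathcal Q_i}\frac{\mu(q)}{\varphi(q)}c_q,\quad
 h_i=\sum_{q\in\mathcal Q_i}\frac1{\varphi(q)},\quad
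 \Phi=V\sum_iH_if_{\delta_i},\quad
 I=\sum_ih_i\int\psi_{\delta_i}(s)\dd\nu .
\]
The numbers $h_i$, and the values $H_i(n)$ for $1\le n\le N$, are $O(1)$. From
$c_p^2=(p-2)c_p+p-1$ we get
\[
 H_iH_j=h_i\ind_{i=j}+\sum_{\substack{1<q\le N^{\beta_i+\beta_j}\\q\text{ rough}}}
 \lambda_qc_q,\qquad\lambda_q\ll1/q .
\]
Proposition~\ref{prop:orth} applies by~\eqref{eq:b}. Together with
Lemma~\ref{lem:diag}, it gives
\begin{equation}\label{eq:Phi}
 \|\Phi\|_2^2\le(I+o_t(1))\,\M V^2 .
\end{equation}

Let $R=N^{a-\varepsilon}$, and define
\[
 \varrho(n)=\frac{\varphi(W)}Ww(n/N)
 \Bigl(\Lambda(n)-\sum_{dm=n}\mu(d)\bigl(\log(m/R)\bigr)_+\Bigr).
\]
Only $d\le N/R$ occur in the inner sum. After multiplication by $VH_i$, its level
is at most $N^{1-a+1.1\varepsilon+\beta_i}\le N^{(1+\delta_i)/2-\varepsilon}$,
by~\eqref{eq:b}. Lemma~\ref{lem:linear} and partial summation show that its
contribution to $\ip\varrho\Phi$ is negligible. The same holds for
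$\ip{\theta_r-g}{f_{\delta_i}}$. On the primes in the support of $w(n/N)$ we have
$VH_i=h_i$, and higher prime powers are negligible. Therefore
\begin{equation}\label{eq:lin}
 \ip\varrho\Phi=\sum_ih_i\ip g{f_{\delta_i}}+o(1)=I+o(1).
\end{equation}

We may restrict the inner product $\ip\varrho\Phi$ to squarefree $n$. Indeed,
by~\eqref{eq:small}, $V(n)$ is negligible if $n$ has a prime factor at most $Y$,
and only $O(N/Y)$ integers up to $N$ are divisible by the square of a larger
prime. Now $\Lambda=\mu*\log$ and
$\log m-(\log(m/R))_+=\log R-(\log(R/m))_+$. For squarefree $n>1$, the bracket
in $\varrho$ consequently equals $-\mu(n)\Lambda_R(n)$, where
$\Lambda_R(n)=\sum_{m\mid n}\mu(m)(\log(R/m))_+$. Since $R\le N^{1/2-\varepsilon}$,
the standard mean square of the Selberg weights is
\[
 \sum_{n\le N,\ n\equiv r\ (W)}\Lambda_R(n)^2\sim\frac{N\log R}{\varphi(W)} .
\]
Cauchy's inequality, \eqref{eq:Phi}, \eqref{eq:lin} and~\eqref{eq:V} now give, for
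large $B$,
\[
 I\le\frac{\varphi(W)}W(\log R)\,\M V^2+o_t(1)\le aZ+o_t(1),
 \qquad Z=\log N\prod_{p\le z}\Bigl(1-\frac1p\Bigr)\asymp B.
\]
On the other hand, $\sum_{q\le x}\mu(q)^2/\varphi(q)\ge\log x$ implies
$h_1+\dots+h_i\ge\beta_iZ$. Also $\psi_{\delta_i}(s)=1$ when
$\delta_i\le\Delta-2\varepsilon$. The Lipschitz condition then gives
$I\ge Z\int(b(\Delta)-5\varepsilon)_+\dd\nu$, which completes the proof.
\end{proof}

\section{Conclusion}
Two primes and four recurrence terms represent every large integer, in every
composition. Three Fibonacci terms suffice for odd integers, and three Lucas terms
suffice for integers prime to three. All the cases follow from the single
bound~\eqref{eq:cubic}.

We have not proved that three terms suffice for every $N$ and every composition.
For three Fibonacci terms with $N$ even, or three Lucas terms with $3\mid N$, the
small primes leave too few classes for the third term, and we could not
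satisfy~\eqref{eq:crit}. Mixed triples appear to need a sharper joint
large-deviation estimate. Two terms also remain open, and we give no explicit
threshold for $N$.

\appendix
\section{Periods and recurrence differences}\label{app:per}
For odd $p\ne5$, the period $\pi(p)$ divides $p-1$ or $2(p+1)$~\cite{Wall}. Also
$\pi(2)=3$ and $\pi(5)=20$. Hence $p\nmid W$ implies $p>t/3$. Put
$\pi'(p)=\pi(p)/(\pi(p),T)$. The following argument is a variant of
Romanoff's~\cite{Rom}, with attention to uniformity in $t$.

\begin{lemma}\label{lem:per}
Fix $C>0$, and let $m_0$ be large in terms of $C$. For primes $p\nmid W$:
\begin{enumerate}
\item[\rm(a)] $\PP(p\mid X_m)\ll\pi'(p)^{-m}+\pi(p)^{-1}+T/J$ for every $m\ge1$;
\item[\rm(b)] $\sum_p(\log p)/(p\pi'(p))\ll\log t$;
\item[\rm(c)] $\sum_{p>y}(\pi'(p)^{-m}+\pi(p)^{-1})(\log p)^C/p\ll E(m,y)$ for
$m\ge m_0$ and $y\ge1$. For $m=1$ the sum is $O_t(1)$.
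\end{enumerate}
\end{lemma}
\begin{proof}
For one copy $U_j-U_{j'}$, the probability that $\pi(p)\mid j-j'$ is at most
$1/\pi'(p)+T/J\le2/3$. It holds for all $m$ copies with probability
$O(\pi'(p)^{-m}+T/J)$. Otherwise take the first copy for which it fails. Fix its
difference $d=j-j'$ and all the other copies. Over $\mathbb F_{p^2}$ this copy is
$A\phi^j+A'\phi^{-j}$. Here $A\ne0$, since $d$ is even and $\pi(p)\nmid d$. So at
most two values of $\phi^j$ give $p\mid X_m$. The order of $\phi$ is at least
$\pi(p)/2$, and $j$ is uniform among the integers of one parity in an interval of
length $J-|d|$. Since $\E(J-|d|)^{-1}\ll1/J$, (a) follows.

The primes with $\pi(p)\le x$ divide $\prod_{k\le x}F_k$, so there are $O(x^2)$
of them. Separating those with $\pi(p)\le p^{1/3}$ gives
\[
 \sum_{p>y}\frac{(\log p)^C}{p\pi(p)}\ll y^{-1/4}.
\]
This handles the terms with $\pi(p)$. As $\pi'(p)\ge\pi(p)/T$, it also handles
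all $p>T^8$ and the last assertion of (c).

If a prime $l$ divides $\pi'(p)$, then $l^{1+\lfloor t/l\rfloor}$ divides
$\pi(p)$, and hence divides $2(p\pm1)$. The sum of $(\log p)^C/p$ over such
$p\le T^8$ is $\ll(\log T)^{C+1}l^{-1-\lfloor t/l\rfloor}$. For (c), splitting at
$l=\sqrt t$ gives
\[
 (\log T)^{C+1}\sum_ll^{-m-t/l}\ll t^{-m/3}+e^{-t^{1/3}}.
\]
For (b), the primes $p\le T^8$ with $\pi'(p)\ge t$ contribute
$O((\log T)/t)=O(\log t)$. The others contribute
$\ll(\log T)^2\sum_{l<t}l^{-2-\lfloor t/l\rfloor}\ll\log t$.
\end{proof}

\section{The large-deviation certificate}\label{app:LD}
Let $(x_1,x_2)$ be uniform on $\T^2$, and extend by $x_{j+1}=3x_j-x_{j-1}$. This
sequence is stationary. For $a_j\ge0$ put
$Z(a_1,\dots,a_n)=\E\exp(\sum_ja_j\cos2\pi x_j)$.

\begin{lemma}\label{lem:Z}
We have $\log Z(a_1,\dots,a_n)\le0.275\sum_ja_j^2$.
\end{lemma}
\begin{proof}
Ginibre's inequality~\cite{Gin} concerns a density on a torus proportional to the
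exponential of a nonnegative combination of cosines of integer linear forms. It
states that any two such cosines have nonnegative covariance. Thus
$\partial_j\log Z$ is nondecreasing in every variable. At $(a,\dots,a)$ it
therefore increases to a limit $m(a)\le1$ as $j$ and $n-j$ tend to infinity. Hence
\[
 P(a):=\lim_n\frac1n\log Z(a,\dots,a)=\int_0^am(x)\dd x
\]
is convex, with slope at most one. Differentiating along the path
$x\mapsto(\min(a_j,x))_j$ gives $\log Z(a_1,\dots,a_n)\le\sum_jP(a_j)$. It remains
to show that $P(a)\le0.275a^2$.

In this appendix let $c_k=I_k(a)$ for $k=1,2,3$, where $I_k$ is the modified
Bessel function, and let $c_0=e^a-2(c_1+c_2+c_3)$. As in~\cite{Sun,SX},
$e^{a\cos x}\le\sum_{|k|\le3}c_{|k|}e^{ikx}$. After expansion and integration, the
surviving frequency vectors are $k_j=m_{j-1}-3m_j+m_{j+1}$, with integers $m_j$
supported on $2\le j\le n-1$. The condition $|k_j|\le3$, applied where $|m_j|$
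first reaches its maximum, gives $|m_j|\le2$. Up to sign, the possible pairs
$(m_{j-1},m_j)$ are $00,01,10,11,1\bar1,12,22,21$, where $\bar1=-1$.

Give the state $00$ weight one. Suppose that positive weights on the others satisfy
\begin{align*}
 \lambda v_{01}&\ge c_3v_{10}+c_2v_{11}+c_1v_{12},&
 \lambda v_{1\bar1}&\ge c_3v_{11}+c_2v_{12},\\
 \lambda v_{10}&\ge c_1+(c_0+c_2)v_{01},&
 \lambda v_{12}&\ge c_3v_{22},\\
 \lambda v_{11}&\ge c_2v_{10}+c_1v_{11}+c_0v_{12}+c_3v_{1\bar1},&
 \lambda v_{22}&\ge c_3v_{21}+c_2v_{22},\\
 \lambda v_{21}&\ge c_1v_{10}+c_0v_{11}+c_1v_{12}+c_2v_{1\bar1}.
\end{align*}
The right sides list all transitions from these states. The state $00$ gives
$c_0+2c_1v_{01}$, so $e^{P(a)}\le\max(\lambda,c_0+2c_1v_{01})$. The following data
satisfy all the inequalities. The $c_k$ are rounded upwards.
\begin{center}\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccc|c|ccccccc}
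\toprule
$a$&$c_0$&$c_1$&$c_2$&$c_3$&$\lambda$&$v_{01}$&$v_{10}$&$v_{11}$&$v_{1\bar1}$&$v_{12}$&$v_{22}$&$v_{21}$\\\midrule
0.75&1.1475&0.4020&0.0737&0.0092&1&.008&.412&.051&.0005&.0001&.0023&.225\\
1.2&1.4069&0.7147&0.2026&0.0394&1.457&.035&.530&.146&.0041&.0004&.013&.402\\
1.6&1.7957&1.0849&0.3940&0.0999&1.995&.091&.644&.285&.015&.002&.039&.611\\
\bottomrule
\end{tabular}
\end{center}
The resulting bounds for $e^{P(a)}$ are $1.154$, $1.457$ and $1.995$. Thus
$P(0.75)\le0.1433$, $P(1.2)\le0.3764$ and $P(1.6)\le0.6907$. On $[0.75,1.2]$,
$[1.2,1.6]$ and $[1.6,\infty)$, respectively, $P$ is at most
\[
 0.518a-0.2452,\qquad0.78575a-0.5665,\qquad a-0.9093 .
\]
Each line $xa-y$ has $x^2\le1.1y$, and so lies below $0.275a^2$.

Finally let $a=0.75x$ with $0<x<1$. The power series give $c_k(a)\le xc_k(0.75)$
for $k\ge1$, and $c_0(a)-1\le x^2(c_0(0.75)-1)$. The first row remains valid with
$\lambda=1$ and $v$ replaced by $xv$. Hence $e^{P(a)}\le1+0.154x^2\le1+0.275a^2$.
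\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LD}]
Put $n=J/2$, and let $u_j=F_{2j}$ or $L_{2j-1}$. For $(\alpha,y)\in[0,1]^2$, the
sequence $x_j=u_j\alpha+y\phi^{-2j}$ satisfies the recurrence above, and
$(x_1,x_2)$ has bounded density on $\T^2$. The Fourier coefficients of
$e^{a\cos x}$ are nonnegative, so inserting phases cannot increase $Z$.
Lemma~\ref{lem:Z} therefore gives, for complex $a_j$,
\[
 \int_\T\exp\Bigl(\operatorname{Re}\sum_{j\le n}\overline{a_j}e(u_j\alpha)\Bigr)\dd\alpha
 \le\exp\Bigl(0.275\sum|a_j|^2+O\Bigl(1+\bigl(\textstyle\sum|a_j|^2\bigr)^{1/2}\Bigr)\Bigr).
\]

Let $\mathbf x(\alpha)$ be the vector of the numbers $e(u_j\alpha)$ for both
sequences. Use the inner product that gives weight $\vartheta/n$ to each Fibonacci
coordinate and $(1-\vartheta)/n$ to each Lucas coordinate. By the inequalities of
H\"older and Markov, every unit vector $\mathbf v$ satisfies
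\[
 \meas\{\operatorname{Re}\ip{\mathbf x}{\mathbf v}\ge\lambda\}
 \le\exp\bigl(-n\lambda^2/1.1+O(1+\lambda\sqrt n)\bigr).
\]
Here $n=0.999\log N/(2\log\phi)+O_t(1)$, and $2.2(\log\phi)/0.999<1.0598$. Let
$\Pi$ be an orthogonal projection of rank at most $2T$. A fixed fine net of the
unit sphere in its range gives
\[
 \meas\{\|\Pi\mathbf x\|^2\ge1.06\delta\}\ll_tN^{-\delta}.
\]

For the first assertion, project onto the vectors that are constant on each index
class. Then $\|\Pi\mathbf x\|^2=s$. For the second, project in each class $i$ onto
the span of $(1)_j$ and $(e(-u_j\xi))_j$. Their normalized Gram matrix has norm
$1+|z_i(\xi)|$. Averaging over the classes gives
$s(\alpha)+s(\alpha+\xi)\le\|\Pi\mathbf x(\alpha)\|^2+\sqrt{s(\xi)}$, and the
assertion follows.
\end{proof}

\end{document}
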